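# The exact length distribution of laminar phases for type-I intermittency in the presence of arbitrary white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the normal form of type-I intermittency, $dX=(X^2+\epsilon)\,dt+dL$, driven by an arbitrary white (Lévy) noise. We derive the exact distribution of the laminar phase lengths for every $\epsilon$, every noise intensity and every reinjection probability. Its Laplace transform is read off from the bounded solution of one linear second-order equation. The exponential law of Hramov *et al.* [PRE **76**, 026206 (2007)] is a limiting case, and we determine its error within a factor of five for every noise. The squared coefficient of variation equals $1-2P(Z+Z'\ge0)$, where $Z$ and $Z'$ are independent stationary states. At the bifurcation point it equals $1/(1+\alpha)$ for symmetric $\alpha$-stable noise. For Cauchy noise the transform has a closed form. For Gaussian noise it factorizes and obeys a three-term functional equation, and the ratio of frequency to damping of every relaxation mode passes through $\sqrt3$ exactly at the bifurcation.

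## Introduction

Type-I intermittency is the alternation of long laminar phases and short bursts that accompanies a saddle-node bifurcation [1]. The same local dynamics describes phase slips at the threshold of synchronization, escape over a vanishing barrier, and the firing of the quadratic integrate-and-fire neuron. In each setting the basic observable is the distribution of the time between bursts.

Noise changes this distribution qualitatively, because it produces bursts even where the deterministic system has a stable fixed point. The mean laminar length with Gaussian noise was studied in Refs. [2–4]. Hramov *et al.* [5] used a quasistationary approximation to argue that the lengths in this region are exponentially distributed. They also suggested that the reinjection probability and the noise statistics matter little. For Gaussian noise and a high barrier the exponential law is a theorem [6,7].

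More is known in the Gaussian case. The mean is expressed through Airy functions [8,9]. The variance is a multiple integral [10], equal to one third of the squared mean at the bifurcation point [11]. Giacomin and Merle [12] represented the Laplace transform through solutions of a quartic oscillator equation and found both tails. Hathcock and Sethna [9] wrote the distribution as a convolution of exponentials and approximated their rates as equally spaced. These results use the locality of the Fokker–Planck operator, which is lost when the noise has jumps.

For general white noise the *mean* is known exactly. It is the inverse integrated density of states of a random Schrödinger operator, and is given by the Fourier method of Frisch, Lloyd, Halperin and Kotani [8,13–15]. The distribution of the distance between nodes has been studied for Gaussian potentials [16], and counting statistics for multichannel Gaussian potentials are discussed in Ref. [17]. To our knowledge the distribution has not been obtained for general noise.

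In this paper we obtain the whole distribution, with no restriction on the noise, the criticality parameter or the reinjection. Fourier-transformed master equations have been used before for neuron models [18,19] and for the amplitude fluctuations of disordered wave functions [20], where a Coulomb-like term similar to ours appears. We combine this method with a time-reversal identity, which is a form of Siegmund duality [21]. The formulas for the variance and for the error of the exponential law follow as corollaries.

The paper is organized as follows. In Sec. I we derive the general law. In Sec. II we evaluate it for Gaussian, Cauchy and stable noise. In Sec. III we derive two consequences that can be tested on data. Section IV contains the conclusions.

## I. The exact theory of type-I intermittency in the presence of noise

### A. The model

The usual model is the map $x_{n+1}=x_n+x_n^2+\epsilon+\xi_n$. Near the bifurcation it is replaced by the flow

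$$dX=(X^2+\epsilon)\,dt+dL. \tag{1}$$

This equation, with Brownian $L$, is the one analysed in Ref. [5], and all our results concern it. We allow $L$ to be any Lévy process, so that $E\,e^{ikL_t}=e^{-t\Psi(k)}$ with

$$\Psi(k)=-ibk+\frac{Dk^2}{2}+\int\left(1-e^{ikx}+ikx\,\mathbf 1_{|x|\le1}\right)\nu(dx). \tag{2}$$

No moments of the noise are assumed.

A laminar phase ends when $X$ reaches $+\infty$. Let $\tau_x$ be its length when it starts from $x$, and let $\tau=\tau_{-\infty}$. For $s>0$ put

$$\phi_x(s)=E\,e^{-s\tau_x},\qquad \phi(s)=E\,e^{-s\tau}.$$

If the noise has no upward jumps and $\phi>0$, the passage from $x$ to a finite threshold $x_c>x$ has the transform $\phi_x/\phi_{x_c}$. The threshold $x_c=\sqrt{|\epsilon|}$ of Ref. [5] is therefore covered too.

To continue $X$ through infinity we use, for each noise path, the linear system

$$\dot u=-(w+Lu),\qquad \dot w=\epsilon u+L(w+Lu). \tag{3}$$

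Then $X=-\dot u/u=L+w/u$ solves (1), and $u$ is a weak solution of $\ddot u+(\epsilon+\dot L)u=0$. The zeros of $u$ are simple and isolated. At each of them $X$ passes from $+\infty$ to $-\infty$. By the strong Markov property, the intervals between zeros are independent copies of $\tau$.

The Wronskian of two solutions of (3) is constant. Hence Sturm's separation theorem holds, trajectories driven by the same noise do not cross, and $\tau_x$ decreases with $x$.

From now on $X_t$ denotes the process started from $-\infty$ and continued in this way. We write $Z_s$ for its value at an independent exponential time of rate $s$.

### B. Time reversal and the reinjection probability

Let $N_t^x$ be the number of zeros of $u$ in $(0,t]$ for the initial state $x$, and let $N_t=N_t^{-\infty}$. Fix $t$, and let $\tilde u$ be a nonzero solution that vanishes at time $t$.

The function $r\mapsto\tilde u(t-r)$ solves the same equation with the noise $\hat L_r=L_t-L_{(t-r)-}$, which has the law of $L$. It therefore defines a copy $(\hat X_t,\hat N_t)$ of $(X_t,N_t)$. Here $\hat N_t$ counts the zeros of $\tilde u$ in $[0,t)$, and the initial state of $\tilde u$ is $-\hat X_t$.

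For $x\ne-\hat X_t$, the solution started from $x$ has exactly one zero in each of the $\hat N_t$ gaps between the zeros of $\tilde u$. It has one more, before the first zero of $\tilde u$, precisely when $x>-\hat X_t$. For $x=-\hat X_t$ it is proportional to $\tilde u$ and has $\hat N_t+1$ zeros. If $\tilde u(0)=0$, then $\hat X_t=-\infty$ and there is no extra zero. In all cases

$$N_t^x=\hat N_t+\mathbf 1\{x+\hat X_t\ge0\}. \tag{4}$$

We average (4) and integrate against $se^{-st}dt$. The left side gives $\sum_{n\ge0}\phi_x\phi^n=\phi_x/(1-\phi)$, and the first term on the right gives $\phi/(1-\phi)$. Thus

$$\phi_x=\phi+(1-\phi)\,P(Z_s\ge-x). \tag{5}$$

### C. The behaviour at infinity

We next show that the tails of $Z_s$ determine $\phi$. For every fixed $\eta>0$,

$$P\Big(\sup_{t\le2/y}|L_t|>\eta y\Big)=o(1/y),\qquad y\to\infty. \tag{6}$$

Indeed, a jump of modulus larger than $K$ occurs in this interval with probability at most $2\nu(|x|>K)/y$. The process without such jumps has finite variance, and by Kolmogorov's inequality it contributes $O(y^{-3})$. Since $K$ is arbitrary, (6) follows.

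Outside the event in (6), measure $X$ in units of $y$ and $t$ in units of $1/y$. System (3) then has the parameter $\epsilon/y^2$ and a noise path bounded by $\eta$. For small $\eta$ and large $y$, its solutions and their derivatives are uniformly close on $[0,2]$ to those of $\ddot u=0$.

Given $\delta\in(0,1)$, put $t_\pm=(1\pm\delta)/y$. With probability $1-o(1/y)$, the following then hold:

- The trajectory from $y$ diverges between $t_-$ and $t_+$.
- The trajectory from $-\infty$ does not diverge in $(0,2/y]$, and $X_{t_-}<-y<X_{t_+}$.

By the Markov property and the monotonicity of $\phi_x$, the second statement gives

$$e^{-st_+}\phi_{-y}-o(1/y)\le\phi\le e^{-st_-}\phi_{-y}+o(1/y).$$

Letting $y\to\infty$ and then $\delta\to0$, we obtain

$$y(1-\phi_y)\to s,\qquad y(\phi_{-y}-\phi)\to s\phi. \tag{7}$$

By (5), $P(Z_s<-y)=(1-\phi_y)/(1-\phi)$ and $P(Z_s\ge y)=(\phi_{-y}-\phi)/(1-\phi)$. Hence $H(y)=P(|Z_s|>y)$ satisfies $yH(y)\to s(1+\phi)/(1-\phi)$.

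Now let $f_s(k)=E\,e^{ikZ_s}$. Following the classical argument of Ref. [22], we integrate by parts and pass to the limit $k\downarrow0$:

$$\frac{1-\operatorname{Re}f_s(k)}{k}=\int_0^\infty\sin r\,\frac{H(r/k)}{k}\,dr\;\longrightarrow\;\frac{\pi s}{2}\,\frac{1+\phi}{1-\phi}. \tag{8}$$

On $[0,A]$ this is dominated convergence. Since $H$ is monotone, the remaining integral is at most $2H(A/k)/k\le C/A$.

### D. The distribution of the laminar phase lengths

It remains to find $f_s$. Take $\chi\in C_c^\infty(0,\infty)$ and put $h(x)=\int\chi(k)e^{ikx}dk$. The generator of (1) acts on this function as

$$\mathcal Gh(x)=\int\left[-(ik\chi)''+(ik\epsilon-\Psi)\chi\right]e^{ikx}dk.$$

The function $h$ and its derivatives decay rapidly, and $\mathcal Gh$ is bounded. So $h(X_t)$ starts from zero and is continuous at the divergences of $X$, and the martingale terms in Itô's formula are square integrable.

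Applying Itô's formula on each phase and summing gives $E\,h(X_t)=\int_0^tE\,\mathcal Gh(X_r)\,dr$. Therefore $sE\,h(Z_s)=E\,\mathcal Gh(Z_s)$. Since $\chi$ is arbitrary,

$$f_s''(k)=V(k)f_s(k),\qquad V(k)=\epsilon+i\,\frac{\Psi(k)+s}{k},\qquad k>0. \tag{9}$$

This holds first for distributions and then classically, because $V$ is continuous.

We now show that (9) has only one bounded solution with $f(0+)=1$. Suppose that $g\not\equiv0$ is a bounded solution with $g(0+)=0$, and put $J=\operatorname{Im}(g'\bar g)$. Near zero $V=O(1/k)$, so $g'=O(\ln k)$, $g=O(k\ln k)$ and $J(0+)=0$. Also

$$J'=\frac{s+\operatorname{Re}\Psi}{k}\,|g|^2,$$

so $J$ is positive and increasing.

For $K\ge1$ put $B=1+DK^2+\int\min(1,K^2x^2)\,\nu(dx)$. Equation (2) gives three estimates, with constants independent of $K$.

1. On $[K,2K]$ we have $|V|\le CB$. This follows from $\min(k|x|,k^2x^2)\le k\min(1,k^2x^2)$ for $|x|\le1\le k$.
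2. The average of $s+\operatorname{Re}\Psi$ over $[K,2K]$ is at least $cB$. Indeed, the average of $1-\cos kx$ is at least $c\min(1,K^2x^2)$.
3. On any interval of length at most one, $s+\operatorname{Re}\Psi$ varies by a bounded factor. This follows from $\operatorname{Re}\Psi(k+r)\le2\operatorname{Re}\Psi(k)+2\operatorname{Re}\Psi(r)$.

Divide $[K,2K]$ into equal intervals $I$ of length $\ell\le1$, comparable to $B^{-1/2}$, with $\ell^2|V|\le1$. Rescaling $I$ to unit length shows that $|g|^2+\ell^2|g'|^2\le C\ell^{-1}\int_I|g|^2$ on $I$. Hence

$$J(k)\le C\ell^{-2}\int_I|g|^2,\qquad k\in I.$$

Since $g$ is bounded, this gives $J(2K)\le CB^{1/2}$. It also gives $\int_I|g|^2\ge c\ell^2J(K)$. Summing over $I$ and using estimates 2 and 3, we get

$$J(2K)-J(K)\ge cB^{1/2}J(K).$$

Together these two bounds show that $J(K)$ is bounded. But the second also gives $J(2K)\ge(1+c)J(K)$, which is a contradiction.

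Combining (5), (8) and (9), we arrive at the main result.

*For any Lévy noise, any real $\epsilon$ and any $s>0$, Eq. (9) has a unique bounded solution with $f_s(0+)=1$. The limit $\Lambda(s)=\lim_{k\downarrow0}[1-\operatorname{Re}f_s(k)]/k$ exists, and the distribution of the laminar phase lengths is given by*

$$\boxed{\;E\,e^{-s\tau}=\phi(s)=\frac{2\Lambda(s)-\pi s}{2\Lambda(s)+\pi s}\;} \tag{10}$$

*If the phases start from an independent point $x_{\rm in}$ with any reinjection probability, then*

$$E\,e^{-s\tau_{\rm in}}=\phi(s)+[1-\phi(s)]\,P(Z_s+x_{\rm in}\ge0), \tag{11}$$

*where $Z_s$ has the characteristic function $f_s$.*

### E. The mean, the variance and the exponential law

Monotonicity and the Markov property give

$$P(\tau>t+r)\le P(\tau>t)\,P(\tau>r). \tag{12}$$

If $S_t=\epsilon t+L_t$ is almost surely nonincreasing, there are no bursts, and we exclude this case. Otherwise $S$ has arbitrarily large increments with positive probability. Within a phase the increments of $X$ exceed those of $S$, and $\phi_y>0$ for large $y$ by (7). So $P(\tau<\infty)>0$, and (12) shows that $T=E\tau$ is finite. It also shows that $P(\tau>2nT)\le2^{-n}$.

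By regeneration,

$$P(Z_s\in A)=\frac{s}{1-\phi}\,E\int_0^\tau e^{-st}\,\mathbf 1\{X_t\in A\}\,dt.$$

As $s\to0$ this converges in total variation to the stationary law $P(Z\in A)=T^{-1}E\int_0^\tau\mathbf 1\{X_t\in A\}\,dt$. The characteristic function $f_0$ of $Z$ is therefore a bounded solution of (9) with $s=0$.

In this limit (10) becomes the known formula $\pi/T=\Lambda(0+)$ for the mean [13–15], and (5) becomes

$$E\tau_x=T\,P(Z<-x). \tag{13}$$

The Markov property gives

$$\tfrac12E\tau^2=E\int_0^\tau(\tau-t)\,dt=T\int E\tau_x\;P(Z\in dx).$$

Inserting (13), with $Z'$ an independent copy of $Z$, we find the coefficient of variation for every noise:

$$\boxed{\;C_V^2=\frac{\operatorname{Var}\tau}{T^2}=1-2p,\qquad p=P(Z+Z'\ge0).\;} \tag{14}$$

We can now decide when the exponential law holds. Define its error by

$$d=\int_0^\infty\left|P(\tau_{\rm in}>Tt)-e^{-t}\right|dt,$$

and put $q=P(Z+x_{\rm in}\ge0)$. We use the standard comparison with the equilibrium distribution [23], in units with $T=1$.

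Let $F(t)=P(\tau>t)$ and $F_e(t)=\int_t^\infty F$. Integrating (12) over $r$ shows that $\Delta=F-F_e\ge0$, and (14) gives $\int\Delta=p$. Solving $F_e'=-F_e-\Delta$, we get

$$F(t)-e^{-t}=\Delta(t)-\int_0^te^{-(t-r)}\Delta(r)\,dr.$$

Hence $\int|F-e^{-t}|\le2p$. Next, $\tau_{\rm in}\le\tau$ for the same noise path, and $E\tau_{\rm in}=1-q$ by (13). Therefore

$$q\le d\le q+2p. \tag{15}$$

If $d\to0$ along a family of systems, then $q\to0$ and $\tau/T$ converges to the exponential law. The uniform tail bound above makes the second moments converge, so $p\to0$ as well.

For the reinjection $x_{\rm in}=0$ used in Ref. [5] we have $p\le2q$, because $Z+Z'\ge0$ requires a nonnegative term. We conclude as follows.

*The error $d$ tends to zero if and only if both $p$ and $q$ do. For reinjection at the origin and any Lévy noise,*

$$P(Z\ge0)\le d\le5\,P(Z\ge0). \tag{16}$$

## II. Sample system dynamics

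In the examples $f_0(k)=g(e^{i\theta}k)$. The function $g$ is analytic in the sector $0\le\arg y\le\theta$, decays rapidly there, and equals $1+O(y)$ at the origin. Thus $Z$ has a density, and Fourier inversion gives $1-2p=-(2/\pi)\int_0^\infty\operatorname{Im}f_0^2\,dk/k$.

We rotate the contour to the real axis. The small arc around the origin contributes the angle $\theta$, so

$$C_V^2=\frac{2\theta}{\pi}-\frac2\pi\int_0^\infty\operatorname{Im}\left[g(y)^2\right]\frac{dy}{y}. \tag{17}$$

If $g$ is real on the positive axis, the integral vanishes. The same argument applied to $f_0$ then gives $P(Z\ge0)=p=\frac12-\theta/\pi$.

### A. Gaussian noise

Let $\Psi=Dk^2/2$. We measure time in units of $(2/D)^{1/3}$ and $X$ in units of $(D/2)^{1/3}$, and put

$$a=-\epsilon\,(2/D)^{2/3},\qquad \omega=e^{2\pi i/3}.$$

Then $V=-a+ik+is/k$.

Let $Y(y;a,s)$ be the solution of

$$Y''=\left(y+a-\frac sy\right)Y \tag{18}$$

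with $Y\sim\operatorname{Ai}(y+a)$ as $y\to+\infty$. The Coulomb term contributes the convergent integral $\int^\infty|y|^{-3/2}|dy|$ to the Liouville–Green error bound. Hence this asymptotic relation, and the one for $Y'$, hold in closed subsectors of $|\arg y|<\pi$ (Ref. [24], Ch. 6).

Put $\mathcal A(a,s)=Y(0;a,s)$. Iterating the Volterra equation for $Y$ gives

$$\mathcal A(a,s)=\sum_{n\ge0}(-s)^n\int_{0=r_0<r_1<\dots<r_n}\operatorname{Ai}(r_n+a)\prod_{j=1}^nQ(r_{j-1},r_j)\,\frac{dr_j}{r_j}, \tag{19}$$

where $Q(y,r)=\pi[\operatorname{Ai}(y+a)\operatorname{Bi}(r+a)-\operatorname{Bi}(y+a)\operatorname{Ai}(r+a)]$.

After weighting by the decaying Airy envelope, the kernel $Q(y,r)/r$ is bounded by $C(1+r)^{-3/2}$, locally uniformly in complex $a$. The $n$th term is therefore $O(C^n|s|^n/n!)$. So $\mathcal A$ is entire, of exponential type in $s$, and $\mathcal A(a,0)=\operatorname{Ai}(a)$.

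Near the regular singular point $y=0$,

$$Y=\mathcal A\left[1-sy(\ln y+\mu)\right]+O(y^2\ln y), \tag{20}$$

which defines a meromorphic function $\mu(a,s)$. Both $\mathcal A$ and $\mu$ are real for real arguments. We write $Y_j$, $\mathcal A_j$ and $\mu_j$ for these functions at the parameters $(\omega^ja,\omega^{2j}s)$.

Substitution shows that $Y_1(e^{i\pi/6}k)$ is a decaying solution of (9). By the uniqueness proved in Sec. I D, $\mathcal A_1\ne0$ for real $a$ and $s>0$, and

$$f_s(k)=\frac{Y_1(e^{i\pi/6}k)}{\mathcal A_1}=1+isk\left(\ln k+\frac{i\pi}{6}+\mu_1\right)+O(k^2\ln k).$$

Thus $\Lambda=s(\pi/6+\operatorname{Im}\mu_1)$. In terms of $R=\phi/(1-\phi)$, Eq. (10) reads

$$R(a,s)=-\frac13+\frac{\operatorname{Im}\mu_1}{\pi}=-\frac13+\frac{\mu_1-\mu_2}{2\pi i}. \tag{21}$$

Now consider the same solution on another ray, $G(r)=Y_1(e^{-i\pi/3}r)$. It satisfies

$$G''=\left(a-r+\frac sr\right)G. \tag{22}$$

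For real $a$ and $s$ this equation is real, so $\operatorname{Im}(G'\bar G)$ is constant. At infinity

$$G\sim\operatorname{Ai}(\omega(a-r))=\tfrac12e^{i\pi/3}\left[\operatorname{Ai}(a-r)-i\operatorname{Bi}(a-r)\right],$$

and the Airy Wronskian shows that the constant is $1/4\pi$.

Near the origin, (20) gives $G\simeq\mathcal A_1[1+sr(\ln r-i\pi/3+\mu_1)]$. The constant therefore also equals $|\mathcal A_1|^2s(\operatorname{Im}\mu_1-\pi/3)=\pi sR\,|\mathcal A_1|^2$. Equating the two values and using $1/\phi=1+1/R$, we obtain

$$\boxed{\;\frac1{\phi(s)}=1+4\pi^2s\,\mathcal A(\omega a,\omega^2s)\,\mathcal A(\omega^2a,\omega s).\;} \tag{23}$$

By analytic continuation this holds for all complex $s$.

The first order in $s$ is the known mean $T=\pi^2[\operatorname{Ai}^2(a)+\operatorname{Bi}^2(a)]$ [8,9]. Equations (19) and (23) extend that formula to all moments. The variance reduces, by (17), to a single integral:

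$$C_V^2=\frac13-\frac2\pi\int_0^\infty\operatorname{Im}\left[\frac{\operatorname{Ai}^2(y+\omega a)}{\operatorname{Ai}^2(\omega a)}\right]\frac{dy}{y}. \tag{24}$$

The law also has an exact symmetry. Rotating the parameters is the device of Sibuya and of the ODE/IM correspondence [25]. The map $(a,s)\mapsto(\omega a,\omega^2s)$ permutes $\mu_0,\mu_1,\mu_2$ cyclically. Summing the meromorphic continuation of (21) over the three rotations gives

$$R(a,s)+R(\omega a,\omega^2s)+R(\omega^2a,\omega s)=-1. \tag{25}$$

At the bifurcation point, write $R=1/(Ts)+\sum_{n\ge0}c_ns^n$. Then (25) says that

$$c_0=-\tfrac13,\qquad c_3=c_6=c_9=\dots=0.$$

The coefficient $c_n$ depends on the first $n+2$ moments, and linearly on the last of them. So every moment of order $2,5,8,\dots$ is fixed by the lower ones. The relation $C_V^2=1/3$ of Ref. [11] is the first member of this infinite family.

Finally, consider the high barrier, $a\to\infty$. The stationary density is $T^{-1}e^{x^3/3-ax}\int_x^\infty e^{ar-r^3/3}dr$. In the original units, Laplace's method gives

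$$T\simeq\frac{\pi}{\sqrt{|\epsilon|}}\exp\frac{8|\epsilon|^{3/2}}{3D},\qquad P(Z\ge0)\simeq\left(\frac{D}{2\pi|\epsilon|^{3/2}}\right)^{1/2}\exp\left(-\frac{4|\epsilon|^{3/2}}{3D}\right).$$

The first expression is Kramers' law [9]. Its exponent is twice the one printed in Ref. [5] for the same $D$. By (16), the second expression is the exact order of the error of the exponential law.

### B. Cauchy noise

Let $\Psi=\gamma|k|$, and put $\kappa=\sqrt{\epsilon+i\gamma}$ with $\operatorname{Re}\kappa>0$. This noise is known to preserve Lorentzian densities [26], so a closed form can be expected.

Equation (9) is now Whittaker's equation. Its bounded solution is $f_s=\Gamma(1+\beta)\,W_{-\beta,1/2}(2\kappa k)$ with $\beta=is/2\kappa$. The expansion at the origin is

$$f_s=1-\kappa k+isk\left[\ln(2\kappa k)+\psi(1+\beta)-2\psi(1)-1\right]+O(k^2\ln k),$$

where $\psi$ is the digamma function. The distribution is therefore given by (10) with

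$$\Lambda(s)=\operatorname{Re}\kappa+s\left[\arg\kappa+\operatorname{Im}\psi\left(1+\frac{is}{2\kappa}\right)\right]. \tag{26}$$

As a check, let $\gamma\to0$ with $\epsilon>0$. Then $\Lambda\to(\pi s/2)\coth(\pi s/2\sqrt\epsilon)$ and $\phi\to e^{-\pi s/\sqrt\epsilon}$, which is the deterministic length $\pi/\sqrt\epsilon$.

Since $f_0=e^{-\kappa k}$, we have

$$T=\frac{\pi}{\operatorname{Re}\kappa},\qquad C_V^2=\frac{\arg(\epsilon+i\gamma)}{\pi}. \tag{27}$$

For $\epsilon<0$ and weak noise, $P(Z\ge0)\simeq\gamma/2\pi|\epsilon|$. The exponential law still holds in the limit, but its error is now only algebraically small.

### C. Stable noise at the bifurcation point

Let $\epsilon=0$, and let $L$ be a nondegenerate strictly stable process with index $\alpha\in(0,2]$ and $\rho=P(L_1>0)>0$. Then $\Psi=ck^\alpha e^{-i\pi\alpha(\rho-1/2)}$ for $k>0$. At $s=0$,

$$V=ck^{\alpha-1}e^{i\vartheta},\qquad \vartheta=\frac\pi2(1+\alpha-2\alpha\rho)\in(0,\pi).$$

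Put $\theta=\vartheta/(1+\alpha)$. The substitution $y=e^{i\theta}k$ gives $g''=cy^{\alpha-1}g$, with the solution

$$g(y)\propto\sqrt y\;K_{1/(1+\alpha)}\!\left(\frac{2\sqrt c}{1+\alpha}\,y^{(1+\alpha)/2}\right).$$

On the ray $\arg y=\theta$ the Bessel argument has the phase $\vartheta/2<\pi/2$. So this solution decays throughout the sector, while an independent one grows.

Since $g$ is real on the positive axis, (13) and (17) give

$$C_V^2=1-\frac{2\alpha\rho}{1+\alpha},\qquad \frac{E\tau_0}{T}=1-\frac{\alpha\rho}{1+\alpha}. \tag{28}$$

For symmetric noise $C_V^2=1/(1+\alpha)$, whatever the intensity. This contains the Gaussian value $1/3$, and it agrees with the Cauchy value $1/2$ from (27).

## III. Observable characteristics of type-I intermittency in the presence of noise

The function $R(s)$ is the Laplace transform of the mean burst rate following a burst. Its nonzero poles are the complex relaxation rates of the burst train. For Gaussian noise we can locate them.

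By (23), these poles are the zeros of $\mathcal A_1$ and their complex conjugates. There are infinitely many. Otherwise Hadamard's theorem would make $1/\phi-1$ a polynomial times an exponential, contradicting $\ln\phi(s)\sim-\text{const}\cdot s^{3/4}$ as $s\to+\infty$ [12].

At a zero of $\mathcal A_1$ we have $Y_1=O(y)$, so the boundary terms at the origin vanish. We multiply the differential equation by the conjugate solution and integrate along the positive $y$ axis, along the ray of $G$, and along the ray $y=e^{i\pi/6}k$. Taking imaginary parts on the last two rays, we get

$$\omega^2s\int_0^\infty\frac{|Y_1|^2}{y}\,dy=\int_0^\infty\left(|Y_1'|^2+y|Y_1|^2\right)dy+\omega a\int_0^\infty|Y_1|^2dy,$$

$$\operatorname{Im}s\int_0^\infty\frac{|G|^2}{r}\,dr=\frac1{4\pi},\qquad \int_0^\infty\left(k+\frac{\operatorname{Re}s}{k}\right)|Y_1(e^{i\pi/6}k)|^2dk=0.$$

The last two identities give $\operatorname{Im}s>0$ and $\operatorname{Re}s<0$. The first gives $s=A\omega+A'a\omega^2$ with $A,A'>0$. Hence no mode is purely real, however high the barrier, and every mode satisfies

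$$\frac{|\operatorname{Im}s|}{|\operatorname{Re}s|}\;\begin{cases}<\sqrt3,&\epsilon<0,\\=\sqrt3,&\epsilon=0,\\>\sqrt3,&\epsilon>0.\end{cases} \tag{29}$$

A single mode thus shows on which side of the bifurcation the system lies, with no knowledge of the noise intensity or the time unit.

The second consequence holds for every noise. By (13), the mean laminar length as a function of the reinjection point determines the law of $Z$, and hence $f_0$. The zeros of $f_0$ on $k>0$ are isolated, so $f_0''/f_0=\epsilon+i\Psi/k$ determines the law of the whole input $\epsilon t+L_t$. The noise statistics can therefore be recovered completely from mean laminar lengths.

## IV. Conclusions

We have obtained the exact distribution of the laminar phase lengths for the normal form of type-I intermittency, for all white noises, parameter values and reinjection probabilities. Three conclusions follow.

1. One linear equation, Eq. (9), determines the whole law, and the stationary state alone determines its variance.
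2. The exponential law holds precisely when the probabilities $p$ and $q$ vanish in the limit. For reinjection at the origin, its error is within a factor of five of $P(Z\ge0)$.
3. For Gaussian noise the law factorizes and has a threefold symmetry, and its relaxation spectrum carries an exact signature of the bifurcation point.

The distribution is given through its Laplace transform, and the results concern the continuous normal form (1). Corrections due to discrete time or to correlations in the noise are not treated here.

## References

1. Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980).
2. J.-P. Eckmann, L. Thomas, and P. Wittwer, J. Phys. A **14**, 3153 (1981).
3. J. E. Hirsch, B. A. Huberman, and D. J. Scalapino, Phys. Rev. A **25**, 519 (1982).
4. W.-H. Kye and C.-M. Kim, Phys. Rev. E **62**, 6304 (2000).
5. A. E. Hramov, A. A. Koronovskii, M. K. Kurovskaya, A. A. Ovchinnikov, and S. Boccaletti, Phys. Rev. E **76**, 026206 (2007); arXiv:0801.4063.
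6. M. V. Day, Stochastics **8**, 297 (1983).
7. H. P. McKean, J. Stat. Phys. **74**, 1227 (1994).
8. B. I. Halperin, Phys. Rev. **139**, A104 (1965).
9. D. Hathcock and J. P. Sethna, Phys. Rev. Research **3**, 013156 (2021).
10. B. Lindner, A. Longtin, and A. Bulsara, Neural Comput. **15**, 1761 (2003).
11. D. Sigeti and W. Horsthemke, J. Stat. Phys. **54**, 1217 (1989).
12. G. Giacomin and M. Merle, Bernoulli **21**, 2242 (2015).
13. H. L. Frisch and S. P. Lloyd, Phys. Rev. **120**, 1175 (1960).
14. S. Kotani, Publ. RIMS Kyoto Univ. **12**, 447 (1976).
15. A. Grabsch, C. Texier, and Y. Tourigny, J. Stat. Phys. **155**, 237 (2014).
16. C. Texier, J. Phys. A **33**, 6095 (2000).
17. Y. V. Fyodorov and P. Le Doussal, arXiv:2610.27154 (2026).
18. M. J. E. Richardson and R. Swarbrick, Phys. Rev. Lett. **105**, 178102 (2010).
19. D. S. Goldobin, M. di Volo, and A. Torcini, Phys. Rev. Lett. **127**, 038301 (2021).
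20. A. Comtet, C. Texier, and Y. Tourigny, Phys. Rev. E **105**, 064210 (2022).
21. D. Siegmund, Ann. Probab. **4**, 914 (1976).
22. E. J. G. Pitman, J. Austral. Math. Soc. **8**, 423 (1968).
23. E. A. Peköz and A. Röllin, Ann. Probab. **39**, 587 (2011).
24. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974).
25. P. Dorey, C. Dunning, and R. Tateo, J. Phys. A **40**, R205 (2007).
26. B. Pietras, R. Cestnik, and A. Pikovsky, Phys. Rev. E **107**, 024315 (2023).
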